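# A short proof of the degrees-of-freedom region of MIMO interference channels with reconfigurable antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ke and Wang found the degrees-of-freedom (DoF) regions of the two-user MIMO Z and full interference channels when the transmitters have no channel knowledge but can switch antenna modes. We give a short, self-contained proof for all antenna numbers, all numbers of modes and general isotropic fading. Achievability is polynomial interpolation. The converse is the concavity of one function. The same two arguments give the exact region for every coherence length when there are at most as many modes as receive antennas. This shows that a divisibility condition, left implicit in the original theorem, is necessary.

## 1. Model and results

Transmitter $j\in\{1,2\}$ has $M_j$ antennas and $K_j\ge M_j$ modes; $K_j=M_j$ means no switching. In slot $t$ it sends $X_j(t)\in\mathbb C^{K_j}$, which vanishes outside a set of $M_j$ *active* modes. The active sets are arbitrary, fixed in advance and known to everyone. Receiver $i$ has $N_i$ antennas and observes

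$$Y_i(t)=H_{i1}X_1(t)+H_{i2}X_2(t)+Z_i(t),$$

where the noise entries are i.i.d. $\mathcal{CN}(0,1)$.

The fading model is that of [1], which builds on [2]. The matrices $H_{ij}$ are constant on blocks of $L$ slots, i.i.d. across blocks and independent across links. Each has a density and a finite second moment. Each is *isotropic*: $H_{ij}U$ has the law of $H_{ij}$ for every fixed unitary $U$. This is the *full* channel; the *Z channel* has $H_{21}=0$ instead. Each receiver knows its incoming matrices, and the transmitters know only their laws.

The messages are independent, and a code of length $n$ satisfies $\sum_t\mathbb E\|X_j(t)\|^2\le nP$. Our schemes even satisfy $\|X_j(t)\|^2\le P$, so the form of the power constraint is immaterial. The DoF region $\mathcal D$ consists of the limits of $(R_1,R_2)/\log P$, as $P\to\infty$, along achievable rate pairs. Logarithms are natural and matrix norms are Frobenius norms.

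Put $m_i=\min(M_i,N_i)$ and $k_i=\min(K_i,N_i)$. For $\{i,j\}=\{1,2\}$ consider the constraint

$$
(\mathrm B_i)\qquad
\begin{cases}
d_1+d_2\le N_i & \text{if } m_j\le N_i,\\[1mm]
d_1+d_2+\dfrac{m_j-N_i}{k_i}\,d_i\le m_j & \text{if } m_j>N_i .
\end{cases}
$$

Let $\mathcal R$ be the set of $(d_1,d_2)\in[0,m_1]\times[0,m_2]$ satisfying $(\mathrm B_1)$ for the Z channel, and both $(\mathrm B_1)$ and $(\mathrm B_2)$ for the full channel.

**Theorem 1 (Ke–Wang).** *For every $L$ we have $\mathcal D\subseteq\mathcal R$. Equality holds provided that $k_i$ divides $M_iL$ whenever $(\mathrm B_i)$ is imposed and $M_i<N_i<m_j$.*

This contains all three theorems of [1] on reconfigurable antennas.

* If $m_2\le N_1$ or $k_1=N_1$, then $(\mathrm B_1)$ reads $d_1+\min(1,N_1/m_2)\,d_2\le N_1$, and symmetrically for $(\mathrm B_2)$. This gives Theorems 2 and 3 of [1]. Their further bound $M_1+M_2$ on the left side follows from $d_i\le m_i$.
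* Otherwise $K_1<N_1<m_2$. Then $(\mathrm B_2)$ is redundant, and $(\mathrm B_1)$ reads $(m_2-N_1+K_1)d_1+K_1d_2\le K_1m_2$. This is Theorem 4 of [1] with denominators cleared.

The statements in [1] do not mention $L$. However, the schemes there need $k_1$ slots of constant channel (or $N_1/M_1$ slots in a special case), so they attain $\mathcal R$ when that number divides $L$. Our hypothesis includes these cases. The next theorem shows that it cannot be dropped.

**Theorem 2.** *Write $M=M_1$, $K=K_1$, $N=N_1$, $m=m_2$, and suppose $M\le K\le N<m$. Suppose $ML=qK+r$ with integers $q\ge0$ and $0<r<K$. Then, for both channels, $\mathcal D$ is the part of $\mathcal R$ where*

$$d_1+d_2+\frac{m-N}{r}\Big(d_1-\frac{(K-r)q}{L}\Big)\le m. \tag{1}$$

*In particular, the largest $d_2$ at $d_1=M$ is $m-M-(m-N)\lceil ML/K\rceil/L$, so $\mathcal D\ne\mathcal R$.*

For example, take $(M_1,N_1,M_2,N_2)=(1,2,3,3)$ and $K_1=2$. At $d_1=1$ the best $d_2$ is $3/2$ if $L=2$, but only $4/3$ if $L=3$.

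We do not determine the exact region when divisibility fails and $K>N$; the proof in [1] does not cover that case either. There, using only $N$ modes comes within $(m-N)/L$ of the outer bound on $d_2$. Thus $\mathcal D\to\mathcal R$ as $L\to\infty$ in every case.

## 2. Previous proofs and what is new

Without switching, Huang, Jafar, Shamai and Vishwanath [3], Vaze and Varanasi [4], and Zhu and Guo [5] found the region except when $M_i<N_i<m_j$. Rassouli, Hao and Clerckx [6] later gave another proof of that outer bound. Zhu and Guo [2] settled the missing case, and Vaze and Varanasi [7] simplified their converse by "interference localization".

With switching, the only complete proof I know is that of [1].

* Its achievability part uses Kronecker products of Fourier matrices. It proves that an $M_1k_1\times M_1k_1$ effective channel is nonsingular by factoring and permuting it into Vandermonde blocks.
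* Its converse imports from [2] the near-optimality of Gaussian inputs and further lemmas. It then passes through six auxiliary outputs and a slot-by-slot splitting of the receive space.
* It relies on [3] and [5] for the remaining antenna configurations.

That converse can already be shortened by letting transmitter 1 use all its modes at once and quoting [7]. So [7] is the fair benchmark for the converse. We use none of these results.

The new contributions are as follows.

1. **Decoding by interpolation.** Our signals are essentially those of [1], since a band of Fourier frequencies is a Reed–Solomon code. But our receiver inverts in space first. The desired symbols then act as erasures in a codeword of interference, and no time-expanded matrix needs to be analysed.
2. **One converse for all cases.** Lemma 4 says that the information obtained through an isotropic matrix depends, to first order, only on its rank, and is concave in the rank. The outer bound then takes four inequalities. We need no reduction to Gaussian inputs, unlike [1, 2], and no singular value decompositions, unlike [1, 2, 7]. We also avoid any analysis of the switching pattern.
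3. **The exact dependence on $L$** in Theorem 2, which I have not found in the literature.

Several underlying ideas are older. Blind alignment is due to Jafar [8] and Wang, Gou and Jafar [9]. MDS coding of interference appears in private information retrieval [10], and MDS codes are used for blind alignment with receiver switching in [11]. The concavity step is the symmetry argument behind Han's inequality [12]; versions of it appear in [2, 4, 6]. Inequality (5) below is a form of the localization bound of [7].

Sections 3 and 4 are the whole proof of Theorem 1. From information theory they use only random coding, Fano's inequality, basic properties of entropy and the Gaussian maximum-entropy bound.

## 3. Achievability

We first record the standard fact that noise can be ignored.

**Lemma 3.** *Suppose that in one block each transmitter $i$ sends a fixed linear function of $u_i\in\mathbb C^{D_i}$, and that almost surely the noiseless output of receiver $i$ determines $u_i$. Then $(D_1/L,D_2/L)\in\mathcal D$.*

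*Proof.* Take the symbols i.i.d. uniform on a disc of radius $c\sqrt P$, with $c$ small enough for the power constraint. For fixed channels $H$, some linear map $F$ turns $Y_i$ into $u_i+FZ_i$. Hence

$$I(u_i;Y_i)\ge h(u_i)-h(FZ_i)=D_i\log P-C(H),\qquad C(H)<\infty .$$

By Fatou's lemma the average over $H$ is at least $(D_i-o(1))\log P$. Random coding across blocks achieves these averages for both users. ∎

By time sharing, it suffices to achieve the maximal vertices of $\mathcal R$.

If every imposed constraint has the form $d_1+d_2\le N_i$, the vertices are integral. User $i$ sends $d_i$ uncoded streams on fixed modes. No receiver hears more streams than it has antennas, so each can solve for all that it hears.

Otherwise, by symmetry, assume $N:=N_1<m:=m_2$, and put $k=k_1$. Fix an integer $a\ge0$ with $ak\le m_1L$. Since $m_1\le k$, we have $a\le L$. Number the slots of a block $1,\dots,L$.

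**Transmitter 1** writes down the list $1,\dots,k$ repeated $a$ times. It assigns $m_1$ consecutive entries to each slot until the list runs out, and sends a fresh symbol on each assigned mode. No mode is repeated within a slot, so each of the $k$ modes is silent in $L-a$ slots.

**Transmitter 2** uses $m$ fixed modes. The first $N-k$ are *uncoded*: each sends $L$ fresh symbols. Each of the others sends $p(1),\dots,p(L)$ for its own polynomial $p$ of degree less than $L-a$, whose $L-a$ coefficients are fresh symbols.

**Receiver 1** forms the $N\times N$ matrix of the channel vectors of user 1's $k$ modes and user 2's $N-k$ uncoded modes. This matrix is almost surely invertible. After applying its inverse, coordinate $\ell\le k$ of the noiseless output is

$$X_{1,\ell}(t)+p_\ell(t),\qquad t=1,\dots,L .$$

Here $p_\ell$ is a linear combination of user 2's polynomials, so it has degree less than $L-a$. The $L-a$ slots in which mode $\ell$ is silent determine $p_\ell$. Subtracting it leaves $X_{1,\ell}$.

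**Receiver 2** has $N_2\ge m>N$ antennas. In the full channel it first recovers $X_1$ in the same way, from $N$ of its antennas, and subtracts it. It then solves for user 2's $m$ streams.

Counting symbols, Lemma 3 gives the point

$$\Big(\frac{ak}{L},\ m-\frac{(m-N+k)\,a}{L}\Big),$$

which satisfies $(\mathrm B_1)$ with equality. The choices $a=0$ and $a=m_1L/k$ give the maximal vertices of $\mathcal R$. The second choice is an integer by hypothesis if $M_1<N$, and it equals $L$ if $M_1\ge N$. ∎

## 4. Converse

Fix a code of length $n$, with independent random codewords $X_1,X_2$. All entropies and informations are conditioned on all channel matrices. Put $\bar I=I/(n\log P)$. Write $x\lesssim y$ if $x\le y+\varepsilon(P)$, where $\varepsilon(P)\to0$ does not depend on $n$ or on the code. Write $x\approx y$ if this holds in both directions.

For standard noise $Z\in\mathbb C^s$ independent of a signal $S$, and $P>1$, the maximum-entropy bound gives

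$$h(S+Z)-h(Z)\le s\log(1+\mathbb E\|S\|^2)\le s\log P+s\,\mathbb E\|S\|^2/P. \tag{2}$$

Summing over slots gives the *dimension bound*: observing $s_t$ further orthonormal output coordinates in slot $t$ adds $\lesssim\frac1n\sum_t s_t$ to the normalized information about the inputs.

For a random matrix $A$ with $K_2$ columns, drawn independently in each block, define

$$J(A)=\bar I(X_2;AX_2+Z).$$

For the given code, this depends only on the law of $A$. Put $m=m_2$.

**Lemma 4.** *There is a concave function $f$ on $\{0,\dots,m\}$, with $f(0)=0$, such that $J(A)\approx f(s)$ for every isotropic $s\times K_2$ matrix $A$ with finite second moment and almost sure rank $s\le m$. Moreover, $J(H_{22})\lesssim f(m)$.*

*Proof. Concavity.* Let $G$ be an $m\times K_2$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries, let $G_s$ be its first $s$ rows, and set $f(s)=J(G_s)$. Let $V_1,\dots,V_m$ be the output sequences of the rows. Then

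$$(f(s+1)-f(s))\,n\log P=h(V_{s+1}\mid V_1,\dots,V_s)-n\log\pi e .$$

These increments are nonincreasing, because the rows are exchangeable:

$$h(V_{s+1}\mid V_1,\dots,V_s)\le h(V_{s+1}\mid V_2,\dots,V_s)=h(V_s\mid V_1,\dots,V_{s-1}).$$

*Comparison.* Let $A,A'$ be jointly distributed matrices with finite second moments, where $A$ has $s$ rows. Suppose that $AX_2(t)=T_tA'X_2(t)$ for matrices $T_t$ determined by $A,A'$ and $t$. Suppose also that $\|T_t\|\le b$, where $b=b(A,A')$ is almost surely finite and does not depend on the code. We claim that $J(A)\lesssim J(A')$.

Let $Y=AX_2+Z$ and $Y'=A'X_2+Z'$, with independent noises. For fixed channel matrices,

$$I(X_2;Y)-I(X_2;Y')\le I(X_2;Y\mid Y')\le\sum_t\big[h(Y(t)\mid Y'(t))-h(Z(t))\big].$$

We bound each summand by (2) in two ways. Since $Y(t)-T_tY'(t)=Z(t)-T_tZ'(t)$, it is at most $s\log(1+b^2)$. Dropping the conditioning, it is also at most $s\log P+s\|A\|^2\,\mathbb E\|X_2(t)\|^2/P$. Averaging over the channels gives

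$$J(A)-J(A')\le s\,\mathbb E\min\Big\{1,\frac{\log(1+b^2)}{\log P}\Big\}+\frac{s\,\mathbb E\|A\|^2}{\log P}.$$

This tends to zero by bounded convergence, proving the claim.

*Conclusion.* Let $A$ be as in the lemma. By isotropy, the row spaces of $A$ and $G_s$ are both uniformly distributed $s$-dimensional subspaces. Couple the two matrices so that these subspaces coincide. Then $A=TG_s$ with $T$ invertible, and the claim applies in both directions.

This covers $H_{22}$ if $N_2\le M_2$. Otherwise $m=M_2$, and any $M_2$ columns of $G$ are almost surely linearly independent. So $X_2(t)$ is obtained from $GX_2(t)$ by one of finitely many linear maps, one for each active set. The claim therefore applies to $(H_{22},G)$. ∎

**Proof of the outer bound.** By Fano's inequality, it suffices to prove the constraints, with $\lesssim$, for $\rho_i=\bar I(X_i;Y_i)$. The signal $H_{ii}X_i(t)$ lies in a known subspace of dimension at most $m_i$. So the dimension bound gives $\rho_i\le\bar I(X_i;Y_i\mid X_j)\lesssim m_i$ for $j\ne i$.

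By symmetry, it remains to prove $(\mathrm B_1)$. Put $N=N_1$ and $k=k_1$. Independence of the inputs, the chain rule and the dimension bound give

$$\rho_2\le\bar I(X_2;Y_2\mid X_1)=J(H_{22})\lesssim f(m), \tag{3}$$

$$\rho_1+J(H_{12})=\bar I(X_1,X_2;Y_1)\lesssim N. \tag{4}$$

If $m\le N$, keeping only $m$ rows of $H_{12}$ shows that $J(H_{12})\gtrsim f(m)$. Hence $\rho_1+\rho_2\lesssim N$, as required.

If $m>N$, then $J(H_{12})\approx f(N)$. Since $H_{11}$ has rank $k$, there is a matrix $Q$, depending only on $H_{11}$, with $N-k$ orthonormal rows and $QH_{11}=0$. As $Q$ is independent of $H_{12}$, the matrix $QH_{12}$ is isotropic, and it has rank $N-k$. The output $Y_1$ consists of $QY_1=QH_{12}X_2+QZ_1$ and $k$ further coordinates per slot. Therefore

$$\rho_1+f(N)\approx\bar I(X_1,X_2;Y_1)\lesssim J(QH_{12})+k\approx f(N-k)+k. \tag{5}$$

Now use (3) and concavity, and then (4) and (5):

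$$\rho_2\lesssim f(N)+(m-N)\,\frac{f(N)-f(N-k)}{k}\lesssim N-\rho_1+(m-N)\Big(1-\frac{\rho_1}{k}\Big). \tag{6}$$

This is $(\mathrm B_1)$, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

**Converse.** Pad the code so that $L$ divides $n$. In each block, call the $r$ most frequently active modes of user 1 *heavy* and the other $K-r$ *light*.

The light modes are active at most $(K-r)q$ times in total in the block. This is clear if each is active at most $q$ times. Otherwise every heavy mode is active at least $q+1$ times, which leaves at most $ML-r(q+1)=(K-r)q$. Put $\lambda=(K-r)q/L$.

Now let $Q$ have $N-r$ orthonormal rows and annihilate the heavy columns of $H_{11}$. Choose it as a fixed function of those columns. Isotropy makes the columns of $H_{11}$ exchangeable, so $QH_{12}$ is again i.i.d. across blocks. It is isotropic of rank $N-r$.

The signal $QH_{11}X_1(t)$ lies in a known subspace whose dimension is at most the number of light modes active in slot $t$. By the dimension bound,

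$$\bar I(X_1;QY_1)\le\bar I(X_1;QY_1\mid X_2)\lesssim\lambda .$$

In place of (5) we thus obtain

$$\rho_1+f(N)\lesssim\bar I(X_1;QY_1)+J(QH_{12})+r\lesssim\lambda+f(N-r)+r .$$

Repeating (6) with $r$ in place of $k$ gives

$$\rho_2\lesssim N-\rho_1+(m-N)\Big(1-\frac{\rho_1-\lambda}{r}\Big),$$

which is (1).

**Achievability.** The boundary lines of $(\mathrm B_1)$ and (1) meet at $d_1=qK/L$. So the maximal vertices are the points of Section 3 with $a=0$ and $a=q$, together with

$$\Big(M,\ m-M-\frac{(m-N)(q+1)}{L}\Big). \tag{7}$$

To reach (7), transmitter 1 continues the cyclic list $1,\dots,K,1,\dots$ to length $ML$ and assigns $M$ entries to each slot. Then $r$ heavy modes are used $q+1$ times each, and $K-r$ light modes are used $q$ times each. Transmitter 2 uses

* $N-K$ uncoded modes;
* $K-r$ modes carrying polynomials of degree less than $L-q$;
* $m-N+r$ modes carrying polynomials of degree less than $L-q-1$.

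This makes sense because $qK<ML\le KL$, so $q+1\le L$.

Receiver 1 applies the decoder of Section 3 twice. All the polynomials have degree less than $L-q$, so the first pass recovers the symbols on the light modes. It subtracts their contribution. What remains is decoded as in Section 3 with $k=r$ and $a=q+1$, regarding the first $N-r$ modes of user 2 as uncoded. This recovers the symbols on the heavy modes. Receiver 2 removes $X_1$ in the same way, if necessary, and solves for its own streams.

User 1 sends $ML$ symbols per block, and user 2 sends

$$mL-(K-r)q-(m-N+r)(q+1)=mL-ML-(m-N)(q+1).$$

Lemma 3 now gives (7). ∎

## References

[1] L. Ke and Z. Wang, *Degrees of freedom regions of two-user MIMO Z and full interference channels: the benefit of reconfigurable antennas*, arXiv:1011.2196.

[2] Y. Zhu and D. Guo, *The degrees of freedom of MIMO interference channels without state information at transmitters*, arXiv:1008.5196.

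[3] C. Huang, S. A. Jafar, S. Shamai and S. Vishwanath, *On degrees of freedom region of MIMO networks without CSIT*, arXiv:0909.4017.

[4] C. S. Vaze and M. K. Varanasi, *The degrees of freedom regions of MIMO broadcast, interference, and cognitive radio channels with no CSIT*, arXiv:0909.5424.

[5] Y. Zhu and D. Guo, *Isotropic MIMO interference channels without CSIT: the loss of degrees of freedom*, Proc. 47th Allerton Conference (2009), 1338–1344.

[6] B. Rassouli, C. Hao and B. Clerckx, *A novel proof for the DoF region of the MIMO broadcast channel with no CSIT*, arXiv:1401.5676.

[7] C. S. Vaze and M. K. Varanasi, *A new outer-bound via interference localization and the degrees of freedom regions of MIMO interference networks with no CSIT*, arXiv:1105.6033.

[8] S. A. Jafar, *Exploiting channel correlations – simple interference alignment schemes with no CSIT*, arXiv:0910.0555.

[9] C. Wang, T. Gou and S. A. Jafar, *Aiming perfectly in the dark – blind interference alignment through staggered antenna switching*, arXiv:1002.2720.

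[10] H. Sun and S. A. Jafar, *The capacity of robust private information retrieval with colluding databases*, IEEE Trans. Inform. Theory 64 (2018).

[11] Y. Lu and S. A. Jafar, *Blind interference alignment for MapReduce: exploiting side-information with reconfigurable antennas*, arXiv:2404.09141.

[12] T. S. Han, *Nonnegative entropy measures of multivariate symmetric correlations*, Information and Control 36 (1978), 133–156.
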